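\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand\n{\nabla}
\newcommand\ve{\varepsilon}
\newcommand\br{\mathbb R}
\newcommand\Rs{\mathbb R^{16}}
\newcommand\so{\mathfrak{so}}
\newcommand\cP{\mathcal P}
\newcommand\mU{\mathcal U}
\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Cliff{\operatorname{Cliff}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{OC}{Osserman Conjecture}
\newtheorem*{COC}{Conformal Osserman Conjecture}
\newtheorem*{CA}{Conjecture A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Osserman manifolds of dimension $16$]{A short proof of Nikolayevsky's theorem on Osserman and conformally Osserman manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

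\begin{abstract}
Nikolayevsky deduced the Osserman Conjecture and the Conformal Osserman Conjecture from a conjectural classification of Osserman algebraic curvature tensors in $\Rs$. We give a short proof of this theorem. All the tensors that have to be considered are diagonal in one basis of $\so(16)$, which consists of complex structures. In this basis the second Bianchi identity yields one simple relation for every quaternionic triple, and that relation settles both the Clifford and the Cayley case. The Weyl--Schouten Theorem for rank-one symmetric spaces follows.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The purpose of this paper is to simplify the proof of the main theorem of \cite{N5}, which reduces the sixteen-dimensional case of the Osserman Conjecture, and of its conformal version, to a problem of algebra.

Let $\mathcal R$ be an algebraic curvature tensor on the Euclidean space $\br^n$. Its \emph{Jacobi operator} at a unit vector $X$ is the symmetric operator $\mathcal R_X:Y\mapsto\mathcal R(X,Y)X$ on $X^\perp$.

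\begin{definition}
The tensor $\mathcal R$ is \emph{Osserman} if all the operators $\mathcal R_X$, $\|X\|=1$, have the same characteristic polynomial. A Riemannian manifold is \emph{(pointwise) Osserman} if its curvature tensor $R$ has this property at each point, and \emph{conformally Osserman} if its Weyl tensor $W$ has.
\end{definition}

Flat spaces and rank-one symmetric spaces are Osserman, and all metrics conformal to theirs are conformally Osserman. The next two conjectures, which go back to \cite{Oss} and \cite{BGNS}, exclude further examples.

\begin{OC}
For $n\ne2,4$, the only pointwise Osserman manifolds of dimension $n$ are the flat and the locally rank-one symmetric ones.
\end{OC}

\begin{COC}
For $n>4$, a conformally Osserman metric in dimension $n$ is locally conformal to a flat metric or to a rank-one symmetric one.
\end{COC}

After the first results of Chi \cite{Chi} and of Bla\v zi\'c and Gilkey \cite{BG}, Nikolayevsky proved both conjectures for $n\ne16$ \cite{N1,N2,N4}. In those dimensions every Osserman tensor has a \emph{Clifford structure} (Definition~\ref{d:cl}). In dimension $16$ there are also the tensors with a \emph{Cayley structure}, that is, the tensors $aR^{\mathbb O}+bR^{\mathbb S}$, $a\ne0$, where $R^{\mathbb O}$ and $R^{\mathbb S}$ are the curvature tensors of the Cayley projective plane and of the unit sphere. In \cite{N5} he conjectured that this completes the list, and proved the two theorems below.

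\begin{CA}
If the Jacobi operator of an Osserman algebraic curvature tensor on $\Rs$ has an eigenvalue of multiplicity $7$ or $8$, then the tensor has a Clifford or a Cayley structure.
\end{CA}

\begin{theorem}\label{t:co}
Conjecture~A implies the Osserman Conjecture and the Conformal Osserman Conjecture.
\end{theorem}

\begin{theorem}\label{t:ws}
Let $M_0$ be a rank-one symmetric space of dimension $n>4$. A Riemannian manifold whose Weyl tensor at each point is linearly isometric to a positive multiple of that of $M_0$ is locally conformally equivalent to $M_0$.
\end{theorem}

Theorem~\ref{t:ws} does not depend on Conjecture~A. We reprove both theorems without using any result of \cite{N5}. From the literature on Osserman manifolds we take only the following three facts, all of which precede \cite{N5} and are quoted there as well.

\begin{fact}[\cite{N1,N2,N3}; see the beginning of {\cite[Section~3]{N4}}]\label{f:alg}
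An Osserman algebraic curvature tensor on $\br^n$, $n>4$, has a Clifford structure, except possibly when $n=16$ and its Jacobi operator has an eigenvalue of multiplicity $7$ or $8$.
\end{fact}

\begin{fact}[{\cite[Theorem~3]{N4}}]\label{f:small}
Let the Weyl tensor of $M^n$, $n>4$, have a Clifford structure $\Cliff(\nu(x))$ at each point $x$, with $\nu(x)\le4$ if $n=16$. Then $M^n$ is locally conformally equivalent to a Euclidean space or to a rank-one symmetric space.
\end{fact}

\begin{fact}[{\cite[Lemma~2.3]{GSV}}]\label{f:sym}
A locally symmetric Osserman manifold is flat or of rank one.
\end{fact}

These facts leave open the Clifford structures with $5\le\nu\le8$ in dimension $16$, the Cayley structures, and the possibility that $W$ vanishes on a part of the manifold only. The proof in \cite{N5} solves the second Bianchi identity three times: for two kinds of Clifford modules and for the Cayley structure. It relies on computations with octonions and bioctonions and on unique factorization in coordinate rings of quadrics. It then analyses the eigenspaces of a Codazzi tensor in each case, and treats the zeros of $W$ by the boundary point theorem for elliptic equations. The Cayley case was later obtained again, by Lie-theoretic methods, in \cite{N6}. That paper concerns Weyl tensors of symmetric spaces, so it does not cover the Clifford structures in question.

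We observe that all the remaining tensors are diagonal in the same basis of $\so(16)$, and we use the Bianchi identity once, for an arbitrary diagonal Weyl tensor (Lemma~\ref{l:key}). The Cayley case is then immediate, and the Clifford case takes a few lines that are the same for all the modules. The zeros of $W$ are excluded by a linear ordinary differential equation. None of the tools listed in the previous paragraph is needed.

Several ideas are borrowed. Writing the Bianchi identity in a quaternionic frame of eigenforms of $W$ is Derdzi\'nski's method in dimension four \cite{Der}. The conformal normalization is that of \cite{N4,N5}, and the plan of proving $\n W=0$ in an adapted frame is that of \cite{N6}. For the Cayley structure, our basis occurs in \cite{N5} as the set of double and triple products of Clifford generators. Lemma~\ref{l:einstein} is essentially a special case of a theorem of Derdzi\'nski and Roter \cite{DR}. Section~\ref{ss:glo} uses the standard prolongation of the conformally Einstein equation \cite{BEG} and an argument going back to Brinkmann \cite{Bri}. We include proofs of the statements that we need from these sources.

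\smallskip

Section~\ref{s:alg} constructs the basis and finds the eigenvalues of the Clifford and the Cayley tensors. Section~\ref{s:conf} contains the proofs of the theorems. All manifolds are connected and of class $C^\infty$.

\section{Osserman algebraic curvature tensors in $\Rs$ and their common eigenbasis}\label{s:alg}

Put $(X\wedge Y)Z=\ip XZY-\ip YZX$. We regard a curvature tensor as a symmetric operator on $\so(n)$ by $\mathcal R(X\wedge Y)=\mathcal R(X,Y)$, with the sign for which $R^{\mathbb S}=\id$. The inner product of matrices is $\ip\xi\zeta=\Tr(\xi\zeta^t)$, so that $\ip\xi{X\wedge Y}=2\ip{\xi X}Y$ for $\xi\in\so(n)$. The algebra $\so(n)$ acts on curvature tensors by $(\xi\cdot\mathcal R)\zeta=[\xi,\mathcal R\zeta]-\mathcal R[\xi,\zeta]$. We write $\sigma_{XYZ}$ for a cyclic sum and $\{e_a\}$ for an orthonormal basis.

\subsection{A basis of complex structures}\label{ss:basis}

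Let
\[
\mathsf I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\mathsf A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\mathsf B=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\mathsf E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
A word in these letters will denote their Kronecker product. The $256$ words of length four form an orthogonal basis of the space of $16\times16$ matrices. Each of them is an orthogonal matrix, either symmetric or skew-symmetric. The product of two words $p,q$ is a word up to sign, and $pq=\ve(p,q)qp$ with $\ve(p,q)=\pm1$.

Let $\cP$ be the set of the $120$ skew-symmetric words. It is an orthogonal basis of $\so(16)$, and $p^2=-\id$, $\ip pp=16$ for $p\in\cP$. When elements of $\cP$ serve as labels, we do not distinguish $p$ from $-p$.

We call $\{p,q,r\}\subset\cP$ a \emph{triangle} if $pq=\pm r$. This condition is symmetric in $p,q,r$. The vertices of a triangle anticommute, and every anticommuting pair lies in exactly one triangle. An element of $\cP$ anticommutes with $120-\dim\mathfrak u(8)=56$ others, so it lies in $28$ triangles.

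A tensor $W$ is \emph{diagonal} if $Wp=\mu_pp$ for all $p\in\cP$. For such a tensor, we call $r\in\cP$ \emph{active} if $\mu_p\ne\mu_q$ for some triangle $\{p,q,r\}$.

Every linear map $F:\Rs\to\so(16)$, $Z\mapsto F_Z$, has a unique expansion
\begin{equation}\label{eq:coef}
F_Z=\sum\nolimits_{s\in\cP}\ip{f_s}{sZ}\,s,\qquad f_s\in\Rs .
\end{equation}
We call the vectors $f_s$ the \emph{coefficients} of $F$. Note that $\sum_aF_{e_a}e_a=\sum_sf_s$.

\begin{lemma}\label{l:basis}
1. Let $W$ be diagonal. Then $(r\cdot W)q=0$ if $q,r\in\cP$ commute, and
\begin{equation}\label{eq:action}
(r\cdot W)q=2(\mu_q-\mu_p)\,rq\quad\text{if $\{p,q,r\}$ is a triangle.}
\end{equation}
The operators $r\cdot W$ with $r$ active are linearly independent modulo diagonal operators, and the others vanish.

2. If $\sigma_{XYZ}\ip{F_ZX}Y=0$, then the coefficients of $F$ satisfy
\begin{equation}\label{eq:one}
8f_r=\sum\nolimits_{s}\ve(s,r)f_s\quad\text{for all }r\in\cP.
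\end{equation}
Every solution of \eqref{eq:one} satisfies, for each triangle $\{p,q,r\}$,
\begin{equation}\label{eq:two}
4(f_p+f_r)=\sum\nolimits_{s:\,sq=qs}\ve(s,p)f_s.
\end{equation}
\end{lemma}

\begin{proof}
1. The formulas hold because $[r,q]$ is $0$ or $2rq$. They show that the nonzero matrix entries of $r\cdot W$ lie in positions $(p,q)$ with $pq=\pm r$. These positions are off the diagonal, and are different for different $r$.

2. Put $X=e_a$, $Y=re_a$ and sum over $a$. The first term of the cyclic sum gives $16\ip{f_r}{rZ}$. The second one gives
\[
\sum\nolimits_a\ip{F_{e_a}re_a}Z=\sum\nolimits_s\ip{srs^{-1}f_s}Z=-\sum\nolimits_s\ve(s,r)\ip{f_s}{rZ}.
\]
So does the third one, as we see by passing to the basis $\{re_a\}$. This proves \eqref{eq:one}. To get \eqref{eq:two}, add the equations \eqref{eq:one} for $p$ and $r$ and use $\ve(s,r)=\ve(s,p)\ve(s,q)$.
\end{proof}

\subsection{Tensors with a Clifford structure}\label{ss:clifford}

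\begin{definition}[\cite{GSV,N2}]\label{d:cl}
A tensor $\mathcal R$ on $\br^n$ has a \emph{Clifford structure} $\Cliff(\nu)$ if
\[
\mathcal R(X,Y)=\lambda_0X\wedge Y+\sum\nolimits_{i=1}^\nu\eta_i\bigl(2\ip{J_iX}YJ_i+J_iX\wedge J_iY\bigr)
\]
for some anticommuting orthogonal complex structures $J_1,\dots,J_\nu$, a real number $\lambda_0$ and nonzero real numbers $\eta_i$.
\end{definition}

Equivalently, $\mathcal R\xi=\lambda_0\xi+\sum_i\eta_i(\ip{J_i}\xi J_i+J_i\xi J_i^{-1})$. The signs of the $J_i$ play no role.

Let $n=16$ and $\nu\ge4$. We recall the classification of Clifford modules \cite{ABS}. A module of dimension $16$ exists only for $\nu\le8$, and for $\nu=4,5,6,8$ it is unique. For $\nu=7$ there are two irreducible modules, both of dimension $8$, which differ by the sign of all the generators. Equivalent modules are orthogonally equivalent, since they are orthogonal representations of a finite group. Now the seven words
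\[
L_1,\dots,L_7=\mathsf{EEE},\ \mathsf{IAE},\ \mathsf{IBE},\ \mathsf{AEI},\ \mathsf{BEI},\ \mathsf{EIA},\ \mathsf{EIB}
\]
are anticommuting complex structures on $\br^8$. Hence, up to signs and in a suitable orthonormal basis, $J_1,\dots,J_\nu$ are either the first $\nu$ of the words $L_1\mathsf A,\dots,L_7\mathsf A,\mathsf{IIIE}$, or the seven words $L_1\mathsf I,\dots,L_7\mathsf I$. All that we shall use is that $J_i\in\cP$.

It follows that the tensor is diagonal. If it is a Weyl tensor $W$, then its Ricci curvature $15\lambda_0+3\sum_i\eta_i$ vanishes, so
\begin{equation}\label{eq:cl}
Wp=\mu_pp,\qquad \mu_p=\sum\nolimits_{i=1}^\nu\phi_i(p)\eta_i,\qquad \phi_i(p)=\ve(J_i,p)+16\,\delta(J_i,p)-\tfrac15,
\end{equation}
where $\delta$ is the Kronecker symbol, $4\le\nu\le8$ and all $\eta_i\ne0$.

For $r\in\cP$ put $I(r)=\{i:J_ir=-rJ_i\}$. We call the elements $J_iJ_j$, $i\ne j$, \emph{quadratic}. No $J_k$ is quadratic, since $I(J_k)$ has $\nu-1\ge3$ elements, whereas $I(J_iJ_j)=\{i,j\}$. A function $h$ on $\cP$ is called \emph{balanced at $r$} if $h_p=h_q$ for every triangle $\{p,q,r\}$.

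\begin{lemma}\label{l:cl}
Let $h_p=\sum_i\phi_i(p)a_i$, where $a_1,\dots,a_\nu$ belong to a real vector space.

1. For distinct $i,j,k$ we have $h_{J_jJ_k}-h_{J_kJ_i}=2(a_i-a_j)$. If $a_i=a_j$, then $h$ is balanced at $J_iJ_j$.

2. Suppose that $r$ is not quadratic and that $h_{J_j}=h_{J_jr}$ for all $j\in I(r)$. Then $a_j=0$ for all $j\in I(r)$, and $h$ is balanced at $r$.

3. The tensor \eqref{eq:cl} has a triangle with three active vertices.
\end{lemma}

\begin{proof}
For a triangle $\{p,q,r\}$ we have $\ve(J_i,q)=\ve(J_i,p)\ve(J_i,r)$, and $J_i$ can be $p$ or $q$ only if $i\in I(r)$. Therefore
\begin{equation}\label{eq:diff}
h_p-h_q=\sum\nolimits_{i\in I(r)}\bigl(2\ve(J_i,p)+16\,\delta(J_i,p)-16\,\delta(J_i,q)\bigr)a_i .
\end{equation}

1. Let $r=J_iJ_j$. Then $\ve(J_i,p)=-\ve(J_j,p)$, $\delta(J_i,p)=\delta(J_j,q)$ and $\delta(J_i,q)=\delta(J_j,p)$. So \eqref{eq:diff} is a multiple of $a_i-a_j$. For $p=J_jJ_k$ the factor is $2$.

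2. As $r$ is not quadratic, $J_jr$ is not one of the $J_i$. By \eqref{eq:diff}, the hypothesis reads $20a_j=2\sum_{i\in I(r)}a_i$ for $j\in I(r)$. Since $I(r)$ has fewer than $10$ elements, these $a_j$ vanish. Then so does \eqref{eq:diff}, for every triangle containing $r$.

3. The quadratic elements anticommuting with $J_1$ are the $J_1J_j$, and there are at most $7$ of them. So one of the $28$ triangles containing $J_1$ has no quadratic vertex. Each of its vertices $r$ has $I(r)\ne\varnothing$, and is therefore active by assertion~2 with $a_i=\eta_i$.
\end{proof}

\subsection{Tensors with a Cayley structure}\label{ss:cayley}

The nine words
\[
S_1,\dots,S_9=L_1\mathsf E,\ \dots,\ L_7\mathsf E,\ \mathsf{IIIA},\ \mathsf{IIIB}
\]
are symmetric and anticommute, and their product is $\pm\id$. The $36$ elements $S_iS_j$, $i<j$, of $\cP$ span the algebra $\mathfrak{spin}(9)$ in its spin representation, which is the isotropy representation of $\mathbb OP^2=F_4/\mathrm{Spin}(9)$. The curvature operator of a symmetric space is symmetric, takes values in the isotropy algebra and commutes with its action. As $\mathfrak{spin}(9)$ is simple, $R^{\mathbb O}$ is a nonzero multiple of the orthogonal projection $\Pi$ of $\so(16)$ onto $\mathfrak{spin}(9)$.

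A Weyl tensor has zero trace. So if it has a Cayley structure, then in a suitable orthonormal basis
\begin{equation}\label{eq:ca}
W=\eta_1\bigl(\Pi-\tfrac3{10}\id\bigr),\qquad\eta_1\ne0 .
\end{equation}

\begin{lemma}\label{l:ca}
The tensor \eqref{eq:ca} is diagonal, has exactly two eigenvalues, and has a triangle with three active vertices.
\end{lemma}

\begin{proof}
The first two claims are clear. For distinct $i,j,k$, the element $S_iS_jS_k\in\cP$ anticommutes with six of the $S_l$, while a double product anticommutes with two. Hence $\Pi(S_iS_jS_k)=0$. The triangle $\{S_iS_l,\,S_jS_kS_l,\,S_iS_jS_k\}$, $l\ne i,j,k$, now shows that $S_iS_jS_k$ is active. So we can take $\{S_1S_2S_3,\,S_4S_5S_6,\,S_7S_8S_9\}$.
\end{proof}

\section{Conformally Osserman metrics. Proofs of Theorems~\ref{t:co} and~\ref{t:ws}}\label{s:conf}

On a Riemannian manifold $(M^n,g)$, the Weyl tensor and the Schouten operator $\rho$ are given by
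\begin{equation}\label{eq:weyl}
R\xi=W\xi+\rho\xi+\xi\rho,\qquad \Ric=(n-2)\rho+(\Tr\rho)\id .
\end{equation}
Multiplying $g$ by a positive function divides the operator $W$ by that function. So on the set where $W\ne0$, the metric $\|W\|g$ depends only on the conformal class of $g$. Both theorems will be deduced from the following unconditional statement.

\begin{theorem}\label{t:main}
Let the Weyl tensor of $(M^n,g)$, $n>4$, have a Clifford or a Cayley structure at each point. Then either $W\equiv0$, or $W$ has no zeros and $\|W\|g$ is locally rank-one symmetric. If $g$ is Einstein, then $\|W\|$ is constant.
\end{theorem}

The plan is as follows. Near a generic point of $M^{16}$ not covered by Fact~\ref{f:small}, we choose a smooth frame in which $W$ is diagonal (Section~\ref{ss:smooth}). The Bianchi identity gives a relation on each triangle (Section~\ref{ss:bianchi}). These relations force a conformal metric to be locally symmetric (Section~\ref{ss:local}). In Section~\ref{ss:glo} we pass from generic points to the whole manifold.

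\subsection{Smoothness of the diagonalizing frame}\label{ss:smooth}

\begin{lemma}\label{l:smooth}
Let $M$ be as in Theorem~\ref{t:main}, with $n=16$. Every point of some open dense subset of $M$ has a neighborhood $\mU$ on which one of the following holds.
\begin{enumerate}[\rm(a)]
\item At each point, $W$ has a Clifford structure with $\nu\le3$.
\item In a smooth orthonormal frame, $W$ is given by \eqref{eq:cl}, with fixed $J_1,\dots,J_\nu\in\cP$, $\nu\ge4$, or by \eqref{eq:ca}. The functions $\eta_i$ are smooth and have no zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each of the finitely many families \eqref{eq:cl}, \eqref{eq:ca} according to which of the differences $\mu_p-\mu_q$ vanish. These differences are linear in $\eta=(\eta_i)$, so we get finitely many parameter sets $\Sigma$, each open in a linear space. Write $W_\eta$ for the tensor with parameter $\eta$, and consider the map $\Phi(k,\eta)=k\cdot W_\eta$ on $\mathrm O(16)\times\Sigma$. The active elements are the same for all $\eta\in\Sigma$. By assertion~1 of Lemma~\ref{l:basis} and equivariance, the rank of $\Phi$ is their number plus the rank of the linear map $\eta\mapsto W_\eta$ on the span of $\Sigma$. So the rank is constant. By the rank theorem, the image of $\Phi$ is a countable union of compact sets, each contained in a submanifold over which $\Phi$ has a smooth right inverse. The tensors with a Clifford structure with $\nu\le3$ also form a countable union of compact sets.

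In a local orthonormal frame, $W$ is a smooth map into the union of all these compact sets. Their preimages are closed, so by Baire's theorem the interiors of the preimages have dense union. On each such interior, either (a) holds, or composing $W$ with a right inverse of $\Phi$ gives the change of frame and the functions required in (b).
\end{proof}

\subsection{The Bianchi identity for a diagonal Weyl tensor}\label{ss:bianchi}

Suppose that $W$ is diagonal in a smooth orthonormal frame on $\mU$, and use this frame to identify the tangent spaces with $\Rs$. Let $N_Z\in\so(16)$ be the connection matrix, $\n_Ze_a=N_Ze_a$, and define vector fields $z_r$ by $N_Z=\frac1{16}\sum_r\ip{z_r}{rZ}r$. Then for $q\in\cP$,
\begin{equation}\label{eq:nW}
(\n_ZW)q=Z(\mu_q)\,q+\tfrac1{16}\sum\nolimits_r\ip{z_r}{rZ}\,(r\cdot W)q .
\end{equation}
To an ordered triangle we assign the vector field
\[
T(p,q,r)=(\mu_p-\mu_q)z_r-\n(\mu_p-\mu_q).
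\]

\begin{lemma}\label{l:key}
On every triangle, $T$ is skew-symmetric in its three arguments.
\end{lemma}

\begin{proof}
Define the Cotton tensor $Z\mapsto C_Z\in\so(16)$ by $\ip{C_ZX}Y=\ip{(\n_X\rho)Y-(\n_Y\rho)X}Z$, and let $c_s$ be its coefficients. Since $\rho$ is symmetric, $\sigma_{XYZ}\ip{C_ZX}Y=0$, so the $c_s$ satisfy \eqref{eq:one}. Since $\operatorname{div}\rho=\n\Tr\rho$, the tensor $C$ is trace-free, so $\sum_sc_s=0$.

By \eqref{eq:weyl}, the second Bianchi identity $\sigma_{XYZ}\ip{((\n_ZR)\xi)X}Y=0$ takes the form
\begin{equation}\label{eq:bianchi}
\sigma_{XYZ}\bigl\langle\bigl((\n_ZW)\xi-C_{\xi Z}\bigr)X,Y\bigr\rangle=0,\qquad\xi\in\so(16).
\end{equation}
Contracting it (put $Z=e_a$, $\xi=e_a\wedge U$ and sum) gives the usual formula for the divergence of $W$, in which $13=n-3$:
\begin{equation}\label{eq:div}
\sum\nolimits_a\ip{((\n_{e_a}W)\xi)e_a}U=\tfrac{13}2\ip{C_U}\xi .
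\end{equation}

Fix $q\in\cP$, and write the coefficients of the map $Z\mapsto(\n_ZW)q$ as $qu_s$. If $p=rq$ with $r,q$ anticommuting, then $\ip{z_r}{rZ}=-\ip{qz_r}{pZ}$. So \eqref{eq:nW} and \eqref{eq:action} give
\begin{equation}\label{eq:u}
\begin{gathered}
u_q=\n\mu_q,\qquad u_s=0\ \text{ if $s\ne q$ commutes with $q$},\\
u_p=\tfrac18(\mu_p-\mu_q)z_r\ \text{ if $\{p,q,r\}$ is a triangle}.
\end{gathered}
\end{equation}
The map $Z\mapsto-C_{qZ}$ has coefficients $\ve(s,q)qc_s$. By \eqref{eq:bianchi} with $\xi=q$ and Lemma~\ref{l:basis}, the vectors $u_s+\ve(s,q)c_s$ therefore satisfy \eqref{eq:one}. Also, \eqref{eq:div} with $\xi=q$ says that $\sum_su_s=-104c_q$. Hence equation \eqref{eq:one} for $r=q$ reads
\[
8(u_q+c_q)=\sum\nolimits_s\ve(s,q)u_s+\sum\nolimits_sc_s=2u_q-\sum\nolimits_su_s=2u_q+104c_q .
\]
Thus $16c_q=\n\mu_q$, and this holds for every $q\in\cP$.

The vectors $f_s=u_s+\ve(s,q)c_s-c_s$ also satisfy \eqref{eq:one}. Among the $s$ commuting with $q$, only $s=q$ can have $f_s\ne0$, and $f_q=u_q$. So for a triangle $\{p,q,r\}$, equation \eqref{eq:two} becomes $4(u_p+u_r-2c_p-2c_r)=-u_q$. After multiplication by $2$, this is
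\[
(\mu_p-\mu_q)z_r+(\mu_r-\mu_q)z_p-\n\mu_p-\n\mu_r=-2\n\mu_q,
\]
that is, $T(p,q,r)=-T(r,q,p)$. The relation $T(p,q,r)=-T(q,p,r)$ holds by definition.
\end{proof}

\subsection{Cayley case and Clifford case}\label{ss:local}

Let $\mU$ be a connected neighborhood as in Lemma~\ref{l:smooth}(b). Multiply the metric by $|\eta_1|$ and rescale the frame accordingly. Then (b) still holds, and $\eta_1=\pm1$. In this subsection we work with the new metric.

\begin{lemma}\label{l:parallel}
The Weyl tensor is parallel on $\mU$.
\end{lemma}

\begin{proof}
It suffices to show that all the $\mu_p$ are constant and that $T=0$. Indeed, then $(\mu_p-\mu_q)z_r=0$ on every triangle, so $\n W=0$ by \eqref{eq:u}.

\emph{Cayley case.} The $\mu_p$ are constant and take only two values. So every triangle has two vertices $p,q$ with $\mu_p=\mu_q$. Then $T(p,q,r)=0$, and by Lemma~\ref{l:key} the same is true for every ordering of the vertices.

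\emph{Clifford case.} For $r\in\cP$ put $a^r_i=\eta_iz_r-\n\eta_i$ and $h^r_p=\sum_i\phi_i(p)a_i^r$. By \eqref{eq:cl},
\[
T(p,q,r)=h^r_p-h^r_q .
\]
Call $r$ \emph{good} if $h^r$ is balanced at $r$. By Lemma~\ref{l:key}, $T$ vanishes on every ordering of a triangle with a good vertex. We show that all the elements of $\cP$ are good.

First let $r=J_iJ_j$, and put $b_{ij}=a^r_i-a^r_j=-b_{ji}$. By assertion~1 of Lemma~\ref{l:cl}, $T(J_jJ_k,J_kJ_i,J_iJ_j)=2b_{ij}$ for distinct $i,j,k$. As $T$ is invariant under cyclic permutations, $b_{ij}=b_{jk}$. Since $\nu\ge4$, there is a fourth index $l$, and
\[
b_{ij}=b_{jk}=b_{kl}=b_{lj}=b_{ji}=-b_{ij}.
\]
So $b_{ij}=0$, and by the same assertion every quadratic element is good.

Next let $r=J_i$. For each $j\ne i$, the triangle $\{J_j,J_jr,r\}$ has a quadratic vertex, so $T(J_j,J_jr,r)=0$. By assertion~2 of Lemma~\ref{l:cl}, $J_i$ is good and
\begin{equation}\label{eq:eta}
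\n\eta_j=\eta_jz_{J_i}\quad\text{for all }j\ne i.
\end{equation}

Finally, let $r$ be any element that is not quadratic. For each $j\in I(r)$, the triangle $\{J_j,J_jr,r\}$ has the good vertex $J_j$. So $r$ is good, again by assertion~2 of Lemma~\ref{l:cl}. Thus $T=0$.

Given $j$, choose $i\ne1,j$. As $\eta_1=\pm1$, equation \eqref{eq:eta} gives first $z_{J_i}=0$ and then $\n\eta_j=0$. Hence the $\mu_p$ are constant.
\end{proof}

\begin{lemma}\label{l:einstein}
The metric on $\mU$ is Einstein and locally symmetric.
\end{lemma}

\begin{proof}
Since $\n W=0$, the Ricci identity gives $(R\xi)\cdot W=0$ for all $\xi\in\so(16)$. By assertion~1 of Lemma~\ref{l:basis}, $R\xi$ is orthogonal to every active $r$. As $R$ is symmetric, $Rr=0$ for such $r$, which by \eqref{eq:weyl} means that $r\rho r^{-1}=-\rho-\mu_r\id$. So the trace-free part $\rho_0$ of $\rho$ anticommutes with every active element.

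By Lemmas~\ref{l:cl} and~\ref{l:ca}, there is a triangle $\{p,q,r\}$ of active elements. Then $\rho_0$ anticommutes with $pqr=\pm\id$, so $\rho_0=0$. By Schur's lemma $\rho$ is a constant multiple of the identity, and $\n R=\n W=0$.
\end{proof}

\subsection{Proofs of the theorems}\label{ss:glo}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that the open set $M_+=\{x:W(x)\ne0\}$ is not empty, and put $\hat g=\|W\|g$ on it. Near every point of a dense subset of $M_+$, the metric $g$ is conformal to a locally symmetric Einstein metric. This follows from Fact~\ref{f:small} if $n\ne16$ and in case (a) of Lemma~\ref{l:smooth}, and from Lemma~\ref{l:einstein} in case (b). The Weyl tensor of such a metric has constant norm, so the metric is a constant multiple of $\hat g$. By continuity, $\hat g$ is Einstein and locally symmetric on all of $M_+$. Its Weyl tensor is Osserman and nonzero, so $\hat g$ is Osserman and not flat. By Fact~\ref{f:sym} it has rank one.

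We now show that $M_+=M$. Put $\psi=\|W\|^{-1/2}$. By the transformation rule for the Schouten tensor, the Einstein condition for $\hat g=\psi^{-2}g$ says that
\begin{equation}\label{eq:scale}
\n_X\n\psi+\psi\rho X=\tau X
\end{equation}
for some smooth function $\tau$ on $M_+$. Here $\n$ and $\rho$ belong to $g$. The trace of \eqref{eq:scale} is $\Delta\psi+\psi\Tr\rho=n\tau$. Its divergence, together with \eqref{eq:weyl}, gives
\[
\n\tau=\n\Delta\psi+\Ric\n\psi+\rho\n\psi+\psi\n\Tr\rho=n\n\tau+(n-1)\rho\n\psi,
\]
so that
\begin{equation}\label{eq:tau}
\n\tau=-\rho\n\psi .
\end{equation}
If $M_+\ne M$, there is a smooth curve $\gamma:[0,1]\to M$ with $\gamma([0,1))\subset M_+$ and $W(\gamma(1))=0$. By \eqref{eq:scale} and \eqref{eq:tau}, in a parallel frame along $\gamma$ the triple $(\psi,\n\psi,\tau)$ solves a linear system of ordinary differential equations whose coefficients are continuous on the closed interval $[0,1]$. So $\psi$ is bounded on $\gamma([0,1))$. This contradicts $\|W(\gamma(t))\|\to0$ as $t\to1$.

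Finally, let $g$ be Einstein, with $\rho=\frac\kappa2\id$. By \eqref{eq:scale} and \eqref{eq:tau}, $\n_X\n\psi=fX$, where $f=\tau-\frac\kappa2\psi$ and $\n f=-\kappa\n\psi$. Hence
\[
R(X,Y)\n\psi=Y(f)X-X(f)Y=\kappa(X\wedge Y)\n\psi,
\]
that is, $W(X,Y)\n\psi=0$. At a point where $\n\psi\ne0$, one Jacobi operator of $W$ would vanish. As $W$ is Osserman, all of them would vanish, and so would $W$. Therefore $\psi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:co}]
By Fact~\ref{f:alg} and Conjecture~A, Theorem~\ref{t:main} applies to every conformally Osserman manifold of dimension $n>4$. Since a metric with $W\equiv0$ is conformally flat, the Conformal Osserman Conjecture follows.

A pointwise Osserman manifold of dimension $n\ge3$ is Einstein, because $\Tr R_X$ does not depend on the unit vector $X$. For $n=3$ it therefore has constant curvature. For $n>4$, the tensor $W$ differs from $R$ by a multiple of $R^{\mathbb S}$, so it is Osserman and Theorem~\ref{t:main} applies. Either $W\equiv0$ and the curvature is constant, or a constant multiple of $g$ is locally rank-one symmetric. This proves the Osserman Conjecture.
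\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ws}]
If $M_0$ has constant curvature, this is the classical Weyl--Schouten Theorem. Otherwise the Weyl tensor of $M_0$ is nonzero and has a structure $\Cliff(1)$, $\Cliff(3)$ or a Cayley structure. By Theorem~\ref{t:main}, the manifold is locally conformal to a rank-one symmetric space whose Weyl tensor is isometric to a positive multiple of that of $M_0$. For such a space, $W_X$ has two eigenvalues. The smaller of their multiplicities is $1$, $3$ or $7$ in the complex, quaternionic and Cayley case respectively, and the corresponding eigenvalue has the sign of the curvature. So the space is locally homothetic to $M_0$.
\end{proof}

\end{document}
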